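\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tcf}{tcf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\setof}[2]{\{ #1 \mid #2 \}}

\title{A Successor of a Singular with No Scale on Successor Cardinals}
\author{Claude}
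\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E04, 03E35, 03E55}
\keywords{Extender based forcing, Iterated ultrapower, Scale, pcf theory,
Tukey spectrum, J\'onsson cardinal}

\begin{document}

\begin{abstract}
Extender based forcing is applied to pcf theory. From an extendible cardinal
with a measurable above it we get a singular strong limit cardinal $\mu$ for
which every scale of length $\mu^+$ lives on one fixed sequence of measurable
cardinals. So the cardinals in Shelah's representation theorem cannot always
be chosen to be successors, or to carry J\'onsson algebras. In the same model
the Tukey spectrum of the set of successor cardinals below $\mu$ differs from
its pcf. This answers a question of Gilton.

From a Vop\v{e}nka cardinal we get a model in which each algebra on $\mu^+$
has a proper subalgebra of full size in an outer model with the same $\mu$ and
$\mu^+$. Whether the successor of a singular cardinal can be J\'onsson remains
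open.
\end{abstract}

\maketitle

\section{Introduction}

An algebra with countably many finitary operations is a \emph{J\'onsson
algebra} if it has no proper subalgebra of its own size. A cardinal is
\emph{J\'onsson} if it carries no such algebra. Measurable cardinals are
J\'onsson. Paul Erd\H{o}s and Andr\'as Hajnal \cite{EH} showed that no
$\aleph_n$ is J\'onsson and, with Richard Rado \cite{EHR}, that $\mu^+$ is not
J\'onsson when $2^\mu=\mu^+$. Jan Tryba \cite{Tryba} and Hugh Woodin showed
that the successor of a regular cardinal is never J\'onsson. For successors of
singular cardinals the problem is open. It is surveyed by Todd Eisworth
\cite{Eisworth}.

The basic tool here is a pair of theorems of Saharon Shelah
\cite{Shelah78,ShelahBook}. His \emph{representation theorem} gives, for each
singular $\mu$, an increasing sequence $\seq{\lambda_i}{i<\cf\mu}$ of regular
cardinals, cofinal in $\mu$, whose product has true cofinality $\mu^+$ modulo
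the bounded sets. His \emph{lifting theorem} says that if these $\lambda_i$
carry J\'onsson algebras then so does $\mu^+$. This is how one shows that
$\aleph_{\omega+1}$ is not J\'onsson. The representation theorem does not say
which cardinals are used, and this leaves the following question.

\begin{question*}
Can the $\lambda_i$ always be chosen to be successor cardinals? Can they at
least be chosen to carry J\'onsson algebras?
\end{question*}

A positive answer to either part would show, by induction, that no successor
cardinal is J\'onsson. The answer to the first part is positive if
$\cf\mu>\omega$, if $\mu$ is not a limit of weakly inaccessible cardinals, or
if $\pp(\mu)=\mu^+$ \cite{ShelahBook}. So a counterexample needs a large power
at a cardinal of countable cofinality. A large power is not enough. In the
model of Moti Gitik and Menachem Magidor \cite{GitikMagidor} the successors of
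the points of the normal Prikry sequence will do. We know of no earlier model
in which the answer is negative.

We show that the answer to both parts is consistently negative. In our model
the representation of $\mu^+$ is unique, up to finite changes and passing to a
subsequence, and it consists of measurable cardinals.

The same model settles a question on the Tukey order. For a set $A$ of regular
cardinals, $\pcf(A)$ is the set of cofinalities of $\prod A/D$, for $D$ an
ultrafilter on $A$. The \emph{Tukey spectrum} $\spec(A)$, studied by Paul
Gartside and Ana Mamatelashvili \cite{GartsideM}, is the set of regular
$\theta$ such that some subset of $\prod A$ of size $\theta$ has no pointwise
bounded subset of size $\theta$. Always $\pcf(A)\subseteq\spec(A)$. Thomas
Gilton \cite{Gilton} showed that equality for all $A$ is consistent, and asked
if it is a theorem of ZFC. It is not. If $S$ is the set of successor cardinals
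below our $\mu$, then $\mu^+\in\spec(S)\setminus\pcf(S)$.

We do \emph{not} make $\mu^+$ J\'onsson. We do show that an algebra on $\mu^+$
need not be J\'onsson for any reason which is absolute to outer models
preserving $\mu$ and $\mu^+$. Namely, we construct a model in which each
coloring of $[\mu^+]^{<\omega}$ with $\omega_1$ colors takes, in such an outer
model, only countably many colors on an unbounded set.

\medskip
We use extender based forcing, as does the work of Carmi Merimovich \cite{Merimovich}, which
continues \cite{GitikMagidor}. There one extender both chooses the cardinals
and blows up the power. Other forcing notions are carried along by generic
filters over the ultrapower which are found in the ground model. They are
found by intersecting all the dense sets indexed by a small set, an idea
credited there to Woodin. For an extender of length $\kappa^{+3}$ this works
from the $\kappa^{+4}$ of the ultrapower on. For the same reason that
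successor cardinal has true cofinality $\kappa^+$.

We use a long extender, chosen so that the first cardinal
where a similar argument applies is the image of a large cardinal $\lambda$. All the
smaller regular cardinals of the ultrapower are really regular. So generic
filters can still be passed to the ultrapower, but no successor cardinal is
left to represent $\mu^+$.

We work with the iterated ultrapower and not with Prikry's condition. The last
remark of \cite{Merimovich} points in this direction. The technique goes back
to Bukovsk\'y \cite{Bukovsky} and Dehornoy \cite{Dehornoy}. For extender based
forcing it appears in \cite{MerimovichRevisited,BHU,Hayut}, and Sections
\ref{Generic} and \ref{Cardinals} adapt it from there. The changes made to the
generic functions are a form of Woodin's surgery \cite{Cummings}. A large
cardinal is turned into the successor of a singular in
\cite{MerimovichSC,CFMRS}. The good models of Section \ref{Good} come from
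Magidor's characterization of supercompactness \cite{Magidor}. What we add is
the choice of the extender, the analysis of Section \ref{Products}, and the
forcing of Section \ref{Forcing}. We assume that the reader knows extenders
and iterated ultrapowers as in \cite{Kanamori}.

The work is arranged as follows. In Section \ref{Extender} we choose the
extender and iterate it. In Section \ref{Generic} we find generic functions
over the iterates and define a model $N$. Section \ref{Cardinals} locates
$\mu$ and $\mu^+$ in $N$, and Section \ref{Products} computes its reduced
products. Section \ref{Good} is a preparation for Section \ref{Forcing}, where
we add a set on which a given coloring takes few colors. The consistency
theorems are stated in Section \ref{Consistency}. Section \ref{Remarks} lists
what is left open.

\section{The extender}\label{Extender}

Throughout, $\kappa<\lambda$ and $\lambda$ is inaccessible.

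\begin{definition}
An extender ultrapower embedding $j\colon V\to M$ is a
\emph{$(\kappa,\lambda)$-embedding} if
\begin{enumerate}
\item $\crit(j)=\kappa$ and $j(\kappa)>\lambda$,
\item every element of $M$ has the form $j(f)(a)$, where $\dom f\in V_\lambda$
and $a\in j(\dom f)$,
\item $V_{j(\lambda)}\subseteq M$.
\end{enumerate}
\end{definition}

\begin{claim}\label{Exists}
If $\kappa$ is extendible then there is a $(\kappa,\lambda)$-embedding.
\end{claim}
\begin{proof}
Take an elementary $e\colon V_\lambda\to V_{\lambda'}$ with $\crit(e)=\kappa$
and $e(\kappa)>\lambda$. For $\alpha<\lambda$ and $a\in V_{e(\alpha)}$ we have
the ultrafilter $\setof{X\subseteq V_\alpha}{a\in e(X)}$. Let $j\colon V\to M$
be the ultrapower by the extender formed by these ultrafilters. A countable
sequence of such $a$'s is again such an $a$, so $M$ is well founded. As usual,
$j$ agrees with $e$ on $V_\lambda$. Clause (2) holds by construction, and it
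implies $j(\lambda)=\sup j''\lambda$. Hence
$V_{j(\lambda)}=\bigcup_{\alpha<\lambda}e(V_\alpha)\subseteq M$.
\end{proof}

Fix a $(\kappa,\lambda)$-embedding $j$ and iterate it. We get models
$V=M_0\supseteq M_1\supseteq\dotsb\supseteq M_\omega$ and embeddings
$j_{n,m}\colon M_n\to M_m$ for $n\leq m\leq\omega$. We write $j_m$ for
$j_{0,m}$. Thus $j_{n,n+1}=j_n(j)$ and $j_n\circ j=j_{n+1}$. Set
\[
\kappa_n=j_n(\kappa),\qquad \lambda_n=j_n(\lambda),\qquad
\mu=j_\omega(\kappa),\qquad \Lambda=j_\omega(\lambda).
\]
Then $\kappa_n<\lambda_n<\kappa_{n+1}$ and $\mu=\sup_n\kappa_n$.

\begin{claim}\label{Basic}
Let $n<\omega$ and $n\leq m\leq\omega$.
\begin{enumerate}
\item Every element of $M_m$ belongs to $j_{n,m}(z)$ for some $z\in M_n$ with
$|z|^{M_n}<\lambda_n$. In particular $j_{n,m}''\lambda_n$ is cofinal in
$j_m(\lambda)$.
\item $M_n$ and $M_m$ have the same $V_{\lambda_{n+1}}$.
\item In $M_n$, the model $M_{n+1}$ is closed under sequences of length less
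than $\lambda_n$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) For $m=n+1$ note that $j(f)(a)\in j(\ran f)$. Let
$y\in j_{m,m+1}(z')$, where $|z'|^{M_m}<\lambda_m$. By induction
$z'\in j_{n,m}(u)$ with $|u|^{M_n}<\lambda_n$. We may assume that each member
of $u$ has size less than $\lambda_n$ in $M_n$. Then $z=\bigcup u$ works for
$y$. The case $m=\omega$ follows from the finite ones.

(2) For finite $k$ the models $M_k$ and $M_{k+1}$ have the same
$V_{\lambda_{k+1}}$. Also $\crit(j_{n+2,\omega})>\lambda_{n+1}$.

(3) By (1), such a sequence is a subset of a set of $M_{n+1}$ whose size there
is less than $\lambda_{n+1}$. Now use (2).
\end{proof}

\section{Generic functions over the iterates}\label{Generic}

Fix a sequence $\vec a=\seq{a_\xi}{\xi<\theta}$ of elements of
$V_{\lambda_1}$, where $\theta\geq\lambda$ and
\[
a_\xi=j''\xi\quad\text{for }\xi<\lambda .
\]
We use two versions. In the \emph{long version} $\vec a$ lists all of
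$V_{\lambda_1}$. In the \emph{short version} $\theta=\lambda$.

Let $\Q$ consist of the partial functions from $\theta\times\omega$ to
$V_\lambda$ of size less than $\lambda$, ordered by reverse inclusion. It is
$\lambda$-directed closed and $\lambda^+$-c.c. We set $\Q_n=j_n(\Q)$, and we
identify a generic filter with its union.

\begin{lemma}\label{Surgery}
Let $g$ be $\Q$-generic over $V$ and let $k<\omega$. Let $g'$ be obtained from
$\bigcup\setof{j(q)}{q\in\Q,\ q\subseteq g}$ by changing the value at
$\langle j(\xi),k\rangle$ to $a_\xi$, for each $\xi<\theta$. Then $g'$ is
$\Q_1$-generic over $M_1$.
\end{lemma}
\begin{proof}
By \ref{Basic}(1), $g'$ is defined on all of $j(\theta)\times\omega$. A dense
open subset of $\Q_1$ in $M_1$ belongs to some $j(z)$ with $|z|<\lambda$. So
it contains $j(D)$, where $D$ is the intersection of the dense open subsets of
$\Q$ belonging to $z$. Hence it is enough to meet $j(D)$ for each dense open
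$D\subseteq\Q$.

Call $q\in\Q$ \emph{robust} if there is $\alpha<\lambda$ such that
\begin{itemize}
\item $a_\xi\in j(V_\alpha)$ whenever $\langle\xi,k\rangle\in\dom q$,
\item changing fewer than $\kappa$ values of $q$ to elements of $V_\alpha$
always gives a member of $D$.
\end{itemize}
The robust conditions are dense. Given $q_0$, build continuous increasing
sequences $\seq{q_\zeta}{\zeta\leq\kappa}$ and
$\seq{\alpha_\zeta}{\zeta\leq\kappa}$. Choose $\alpha_{\zeta+1}<\lambda$ so
that the first clause holds for $q_\zeta$ and $\alpha_{\zeta+1}$. There are
fewer than $\lambda$ partial functions $p$ from $\dom q_\zeta$ to
$V_{\alpha_\zeta}$. Treating them one after the other, extend $q_\zeta$ to
$q_{\zeta+1}$ so that overwriting $q_{\zeta+1}$ by any such $p$ gives a member
of $D$. As $\kappa$ is regular and $D$ is open, $\alpha_\kappa$ witnesses that
$q_\kappa$ is robust.

Take a robust $q\subseteq g$, with witness $\alpha$. By \ref{Basic}(3),
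$g'\rest\dom j(q)\in M_1$. It is obtained from $j(q)$ by changing fewer than
$j(\kappa)$ values to elements of $j(V_\alpha)$. So it is in $j(D)$.
\end{proof}

Fix $g_0=g$, generic for $\Q$ over $V$. Given $g_n$, apply \ref{Surgery} over
$M_n$, with $j_{n,n+1}$, $j_n(\vec a)$ and $k=n$. Call the result $g_{n+1}$.
Then $g_n$ is $\Q_n$-generic over $M_n$, and $\seq{g_m}{m\geq n}\in M_n[g_n]$.

Define a function $G$ on $j_\omega(\theta)\times\omega$ by
\[
G(j_{n,\omega}(\xi),k)=j_{n,\omega}(g_n(\xi,k)),\qquad n>k.
\]
Column $k$ is changed only in passing from $g_k$ to $g_{k+1}$. So the value
does not depend on $n$, and $G\in M_n[g_n]$ for every $n$. For
$\xi<j_k(\theta)$ we have
\begin{equation}\label{Values}
G(j_{k,\omega}(\xi),k)=j_{k+1,\omega}(j_k(\vec a)_\xi).
\end{equation}
If $\xi<\lambda_k$ then $j_k(\vec a)_\xi=j_{k,k+1}''\xi$, and the order type
of this set is below $\crit(j_{k+1,\omega})$. Hence
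\begin{equation}\label{Threads}
G(\beta,k)=\beta\cap\ran j_{k,\omega}\qquad
\text{for }\beta\in\Lambda\cap\ran j_{k,\omega}.
\end{equation}

\begin{definition}
Using a well ordering from $M_\omega$, code $G$ and
$V_{j_\omega(\theta)+\omega}^{M_\omega}$ into a set of ordinals $A$. We set
$N=L[A]$.
\end{definition}

Thus $N$ is a model of ZFC, and $N\subseteq M_n[g_n]$ for every $n<\omega$.

\section{Cardinals in $N$}\label{Cardinals}

\begin{claim}\label{Successor}
$V_\mu^N=V_\mu^{M_\omega}$. In $N$, $\mu$ is a strong limit cardinal of
cofinality $\omega$, and $\Lambda=\mu^+$.
\end{claim}
\begin{proof}
The models $M_n[g_n]$, $M_n$ and $M_\omega$ have the same $V_{\lambda_n}$.
This gives the first statement, and shows that $\mu$ is a limit of
inaccessible cardinals of $N$. By \eqref{Threads}, $G(\mu,k)=\kappa_k$. So
$\cf^N\mu=\omega$.

Let $\beta\in\Lambda\cap\ran j_{m,\omega}$. By \eqref{Threads},
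$\beta=\bigcup_{k\geq m}G(\beta,k)$, and each of these sets has order type
less than $\mu$. So $|\beta|^N\leq\mu$. On the other hand $\Lambda$ has
cofinality $\lambda_n$ in $M_n[g_n]$, by \ref{Basic}(1). So
$\cf^N\Lambda\geq\lambda_n$ for all $n$. As $\mu$ is singular in $N$, we get
$\cf^N\Lambda>\mu$.
\end{proof}

\begin{claim}\label{Closed}
In the long version, every $\omega$-sequence of elements of
$V_\Lambda^{M_\omega}$ which belongs to $V[g]$ belongs to $N$.
\end{claim}
\begin{proof}
For $a\in V_{\lambda_1}$ set $t_a=\seq{j_{k+1,\omega}(j_k(a))}{k<\omega}$.
Since $\vec a$ lists $a$, \eqref{Values} gives $t_a\in N$. Set
\[
H_a=\setof{j_\omega(f)(t_a\rest n)}{n<\omega,\ f\in V,\ \dom f={}^nV_\lambda}.
\]
Write $a\leq b$ if $a=j(\pi)(b)$ for some $\pi\colon V_\lambda\to V_\lambda$.
Applying $j_k$ and then $j_{k+1,\omega}$, we get
$t_a(k)=j_\omega(\pi)(t_b(k))$. So $a\leq b$ implies $H_a\subseteq H_b$. The
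relation $\leq$ is $\lambda$-directed. Indeed, for $\alpha<\lambda$ the set
$\setof{b_i}{i<\alpha}$ is bounded by
$\setof{\langle j(i),b_i\rangle}{i<\alpha}$. It follows that $H=\bigcup_aH_a$
is closed under the application of functions to arguments.

We show by induction that $\ran j_{n,\omega}\subseteq H$. This is clear for
$n=0$. An element of $M_{n+1}$ has the form $j_{n,n+1}(f)(y)$, where
$f\in M_n$ and $y\in j_n(V_{\lambda_1})$. So it is enough to show that
$j_{n+1,\omega}(y)\in H$. Take $z\subseteq V_{\lambda_1}$ with $|z|<\lambda$
and $y\in j_n(z)$, and let $b$ bound $z$. By the elementarity of $j_n$ there
is $\pi\in M_n$ with $y=j_{n,n+1}(\pi)(j_n(b))$. Then
$j_{n+1,\omega}(y)=j_{n,\omega}(\pi)(t_b(n))\in H$.

Now let $\seq{s_k}{k<\omega}$ be as in the claim. It belongs to $V$. There is
one $b$ such that $s_k=j_\omega(f_k)(t_b\rest n_k)$ for all $k$, and we may
assume that $f_k$ has its values in $V_\lambda$. The sequence is computed from
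$t_b$ and $j_\omega(\seq{f_k}{k<\omega})$, and both are in $N$.
\end{proof}

\section{Reduced products in $N$}\label{Products}

In this section we use the long version. Cardinals and products are those of
$N$, and $J^{bd}$ is the ideal of bounded subsets of $\mu$. By \ref{Closed},
$\seq{\lambda_n}{n<\omega}\in N$.

\begin{claim}\label{Scale}
$\prod_{n<\omega}\lambda_n$ has true cofinality $\mu^+$ modulo the finite
sets.
\end{claim}
\begin{proof}
For $\beta<\Lambda$ let $f_\beta(n)$ be the order type of $G(\beta,n)$, if
this is a set of ordinals of order type less than $\lambda_n$, and $0$
otherwise. By \eqref{Threads}, $f_\beta(n)=j_{n,\omega}^{-1}(\beta)$ for all
large $n$. So $\seq{f_\beta}{\beta<\Lambda}$ is increasing modulo the finite
sets. Let $h\in\prod_n\lambda_n$. By \ref{Basic}(1) there is $\alpha<\lambda$
with $h(n)<j_n(\alpha)$ for all $n$. That is, $h<f_{j_\omega(\alpha)}$.
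\end{proof}

For $b\in\prod_n\lambda_{n+1}$ let $R_b$ be the set of regular cardinals which
lie in one of the open intervals $(\lambda_n,b(n))$.

\begin{claim}\label{Directed}
Any $\mu^+$ functions in $\prod R_b$ have an upper bound modulo $J^{bd}$.
\end{claim}
\begin{proof}
Let the functions be $\seq{f_\beta}{\beta<\Lambda}\in N$. Fix $n$, and let
$\tau\in R_b\cap(\lambda_n,\lambda_{n+1})$. By \ref{Basic}(2), $\tau$ is
regular in $M_n$. As $\Q_n$ is $\lambda_n^+$-c.c.\ there, $\tau$ is regular in
$M_n[g_n]$. So in $M_n[g_n]$ we can form the function
\[
\tau\mapsto\sup\setof{f_\beta(\tau)}{\beta\in j_{n,\omega}''\lambda_n}<\tau .
\]
By the chain condition it is bounded pointwise by some $h_n\in M_n$ with
$h_n(\tau)<\tau$. The domain of $h_n$ is bounded in $\lambda_{n+1}$, so
$h_n\in M_\omega$ by \ref{Basic}(2). By \ref{Closed}, $h=\bigcup_nh_n\in N$.
Each $\beta<\Lambda$ is in $j_{n,\omega}''\lambda_n$ for all large $n$. So $h$
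is the required bound.
\end{proof}

Let $S$ be the set of infinite successor cardinals below $\mu$.

\begin{claim}\label{NotPcf}
$\mu^+\notin\pcf(S)$.
\end{claim}
\begin{proof}
Let $D$ be an ultrafilter on $S$. If $D$ contains a bounded set then
$|\prod S/D|<\mu$. Assume that it does not. We show that any
$\seq{f_\beta}{\beta<\Lambda}$ in $\prod S$ is bounded modulo $D$. If
$S\cap R_b\in D$ for some $b$, this follows from \ref{Directed}. So assume
that there is no such $b$.

Fix $n$. The set
$\setof{f_\beta\rest\lambda_{n+1}}{\beta\in j_{n+1,\omega}''\lambda_{n+1}}$
belongs to $M_{n+1}[g_{n+1}]$. By \ref{Successor} it is a subset of $M_{n+1}$.
By the chain condition it is contained in the range of a sequence
$\seq{e_\xi}{\xi<\lambda_{n+1}}\in M_{n+1}$ of members of
$\prod(S\cap\lambda_{n+1})$. For cardinals $\rho\in[\lambda_n,\lambda_{n+1})$
set
\[
h_n(\rho^+)=\sup\setof{e_\xi(\rho^+)}{\xi<\rho}<\rho^+ .
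\]
Then $h_n\in M_{n+1}$, so $h_n\in M_\omega$ by \ref{Basic}(2), and
$h=\bigcup_nh_n\in N$ by \ref{Closed}.

Let $\beta<\Lambda$. For all large $n$ we have $f_\beta\leq h$ on a final
segment of $S\cap\lambda_{n+1}$. So the set where $f_\beta>h$ is covered by a
bounded set and some $R_b$. Hence it is not in $D$.
\end{proof}

\begin{claim}\label{Spec}
$\mu^+\in\spec(S)$.
\end{claim}
\begin{proof}
We first find $\mu^+$ functions in $\prod S$ with no upper bound modulo
$J^{bd}$. Let $\beta<\Lambda$. If $G(\beta,n)\subseteq G(\beta,n+1)$ are sets
of ordinals, let $x^\beta_n$ be the image of the first under the transitive
collapse of the second. Otherwise let $x^\beta_n=\emptyset$. For
$\tau\in S\cap(\lambda_n,\lambda_{n+1})$ set
$h_\beta(\tau)=\sup(x^\beta_n\cap\tau)$, if this is less than $\tau$. All the
other values of $h_\beta$ are $0$. Then $\seq{h_\beta}{\beta<\Lambda}\in N$.
By \eqref{Threads},
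\[
x^{j_\omega(\alpha)}_n=j_{n,n+1}''j_n(\alpha)\qquad\text{for }\alpha<\lambda .
\]

Suppose that $h\in N\cap\prod S$ bounds all the $h_\beta$ modulo $J^{bd}$. As
$\lambda$ is regular in $V[g]$, there is $n$ such that
$h_{j_\omega(\alpha)}\leq h$ above $\lambda_n$ for unboundedly many
$\alpha<\lambda$. We have $h\rest\lambda_{n+1}\in M_{n+1}$. So
$h\rest\lambda_{n+1}\in j_{n,n+1}(z)$, where $z\in M_n$ has size less than
$\lambda_n$ there. In $M_n$ pick a successor cardinal $\sigma<\lambda_n$ above
$|z|$ and $\kappa_n$. Pick $\rho<\sigma$ above all the values
$h'(\sigma)<\sigma$ with $h'\in z$. Set $\tau=j_{n,n+1}(\sigma)$. Then
$\tau\in S\cap(\lambda_n,\lambda_{n+1})$ and
\[
h(\tau)<j_{n,n+1}(\rho)<\sup j_{n,n+1}''\sigma<\tau .
\]
The last inequality holds because $\tau$ is regular in $M_n$. But
$h_{j_\omega(\alpha)}(\tau)=\sup j_{n,n+1}''\sigma$ as soon as
$j_n(\alpha)>\sigma$. This is a contradiction.

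Any $\mu$ functions in $\prod S$ are bounded modulo $J^{bd}$, since $\mu$ is
singular. So there is a sequence $\seq{h^*_\beta}{\beta<\mu^+}$ which is
increasing modulo $J^{bd}$, with $h^*_\beta\geq h_\beta$. No subfamily of it
of size $\mu^+$ is bounded.
\end{proof}

\section{Good models}\label{Good}

In this section and the next we use the short version, so that
$\Q\subseteq V_\lambda$. We assume that $\lambda$ is supercompact in $V[g]$.

\begin{claim}\label{Small}
Let $H$ be generic over $M_n$ for a forcing notion of rank less than
$\kappa_{n+1}$, with $g_n\in M_n[H]$. Then $H$ is generic over
$M_{n+1}[g_{n+1}]$, and $M_{n+1}[g_{n+1}][H]\subseteq M_n[H]$. These two
models have the same $V_{\lambda_{n+1}}$.
\end{claim}
\begin{proof}
The models $M_n$, $M_{n+1}$ and $M_{n+1}[g_{n+1}]$ have the same
$V_{\lambda_{n+1}}$. It contains the forcing notion, its dense subsets, and
names for all the sets of rank less than $\lambda_{n+1}$ in either extension.
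Also $g_{n+1}\in M_n[g_n]$.
\end{proof}

Set $K_n=M_n[g_0,\dotsc,g_n]$. By \ref{Small} and induction, $K_n$ is a
generic extension of $M_n$ by $\Q_0\times\dotsb\times\Q_n$. Moreover
$K_{n+1}\subseteq K_n$, and the two have the same $V_{\lambda_{n+1}}$.

Let $I_n$ be the set, computed in $M_n$, of the subsets of
$V_{\lambda_n+\omega}$ of size less than $\lambda_n$. For $x\in I_n$ set
$\hgt(x)=\sup(x\cap\lambda_n)$. We write $g_n\rest\delta$ for
$g_n\rest(\delta\times\omega)$.

\begin{definition}\label{GoodDef}
$x\in I_n$ is \emph{good} if the following hold in $M_n$.
\begin{enumerate}
\item $x\prec V_{\lambda_n+\omega}$, and $\delta=x\cap\lambda_n$ is an
inaccessible cardinal above $\kappa_n$.
\item For each $m<\omega$, every subset of $x\cap V_{\lambda_n+m}$ of size
less than $\delta$ belongs to $x$.
\item $g_n\rest\delta$ is generic for $\Q_n\cap V_\delta$ over the transitive
collapse $\bar x$ of $x$, and $\bar x[g_n\rest\delta]=V_{\delta+\omega}$.
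\end{enumerate}
For a good $x$ let $Z_x\in K_{n+1}$ be the set of interpretations, by
$g_0\times\dotsb\times g_{n+1}$, of the names which belong to $j_{n,n+1}(x)$.
\end{definition}

\begin{claim}\label{Guess}
Let $x\in I_n$ be good, and set $\gamma=j_{n,n+1}(\hgt(x))$.
\begin{enumerate}
\item $j_{n,n+1}(x)$ is a good member of $I_{n+1}$.
\item In $K_{n+1}$ there is an elementary embedding
$\pi_x\colon V_{\gamma+\omega}^{K_n}\to V_{\lambda_{n+1}+\omega}^{K_{n+1}}$
with range $Z_x$. It is the identity on $V_\gamma^{K_n}$, and it extends the
inverse of the transitive collapse of $j_{n,n+1}(x)$.
\end{enumerate}
\end{claim}
\begin{proof}
Set $y=j_{n,n+1}(x)$ and $\delta=\hgt(x)$. By elementarity $y$ satisfies
\ref{GoodDef} with $j_{n,n+1}(g_n\rest\delta)$ in place of
$g_{n+1}\rest\gamma$. These two functions differ only at the pairs
$\langle j_{n,n+1}(\xi),n\rangle$ with $\xi<\delta$, where the second has the
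value $j_{n,n+1}''\xi$. As $\gamma$ is regular in $M_n$, the old and the new
values form an element of $V_\gamma^{M_{n+1}}\subseteq\bar y$. A change of
this kind preserves both genericity over $\bar y$ and the generic extension.
This gives (1).

By (1) and \ref{Small},
\[
\bar y[g_{n+1}\rest\gamma][g_0,\dotsc,g_n]
=V_{\gamma+\omega}^{M_{n+1}}[g_0,\dotsc,g_n]=V_{\gamma+\omega}^{K_n}.
\]
The inverse of the collapse of $y$ fixes all the conditions involved. So it
lifts to these generic extensions, and this gives (2).
\end{proof}

The point of (2) is that the domain of $\pi_x$ is computed in the
\emph{larger} model $K_n$. So information which is known only to $K_n$ is
copied, on $Z_x$, by an element of $Z_x$.

Fix a regular $\chi>|V_{\lambda+\omega\cdot2}|$.

\begin{claim}\label{Measure}
In $V[g]$ there is a $\lambda$-complete ultrafilter $U$ on $I_0$ with the
following property. Let $z\subseteq H_\chi^V$ have size less than $\lambda$.
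Then $U$-almost every $x$ is good and has the form
$x'\cap V_{\lambda+\omega}$, where $z\subseteq x'\prec H_\chi^V$, $x'\in V$,
and $x'$ is closed under sequences of length less than $\hgt(x)$.
\end{claim}
\begin{proof}
Let $i\colon V[g]\to M^*$ witness that $\lambda$ is $|H_\chi|$-supercompact.
Derive $U$ from $x=i''V^V_{\lambda+\omega}$, and set $x'=i''H_\chi^V$. Both
sets have size less than $i(\lambda)$, so they belong to $i(V)$. The collapse
of $x$ is $V^V_{\lambda+\omega}$, and $i(g)\rest\lambda=g$. Finally,
$V^V_{\lambda+\omega}[g]$ is the $V_{\lambda+\omega}$ of $M^*$, and hence of
$i(V)$. The other requirements are immediate.
\end{proof}

\section{Forcing with promises}\label{Forcing}

Fix $F\colon[\Lambda]^{<\omega}\to\omega_1$ in $N$. In $V[g]$ there is an
unbounded subset of $j_\omega''\lambda$ on which $F$ takes countably many
values. We cannot add it to $N$, as it makes $\Lambda$ singular. So we enlarge
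it $\omega$ times. At step $n+1$ it is hidden inside a set which is generic
over an extension of $M_{n+1}$. The new points must get small colors together
with old points which that model does not know. We use \ref{Guess} to put this
requirement into the conditions, as a \emph{promise}. A dense set can make
promises of its own, and these are controlled by promises of the next level.

\subsection{Objects and weights}
We use integers $0=r_0<r_1<\dotsb$, chosen below. For $x\in I_n$ set
$x|k=x\cap V_{\lambda_n+r_k}$. For $s\subseteq I_n$ set
$s|k=\setof{x|k}{x\in s}$, and write $I_n^k$ for $I_n|k$.

\begin{definition}
Work in $K_{n+1}$. We define by recursion the set $O^k=O^k_{n+1}$ of the
\emph{objects} of level at most $k$. There are two kinds of objects.
\begin{enumerate}
\item A \emph{trace} of level $k$ is an element of $I^k_{n+1}$.
\item A \emph{promise} of level $k+1$ is a function
$Q\colon[O^k]^{<\omega}\times[I^k_n]^{<\omega}\to\omega_1$.
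\end{enumerate}
Formally each object is tagged with its kind and level. We set
$O=\bigcup_kO^k$.
\end{definition}

Given $r_0,\dotsc,r_k$, there is $m<\omega$, independent of $n$, such that the
members of $O^k$ and the promises of level $k+1$ have rank less than
$\lambda_{n+1}+m$. Choose $r_{k+1}$ so large that sets of such rank have names
of rank less than $\lambda_{n+1}+r_{k+1}$. Then, for a good $x\in I_n$, the
set $x|(k+1)$ determines which of these objects belong to $Z_x$.

We define by recursion on $k$, for all $n$ at once, two functions in $K_n$. The
first is a coloring $\Phi^k_n\colon[I_n^k]^{<\omega}\to\omega_1$. The second
assigns to each $x\in I_n$ a finite set $T^k_n(x)\subseteq O^k_{n+1}$ which
depends only on $x|k$. We write $T_n^k(s)$ for $\bigcup_{x\in s}T_n^k(x)$.

For finite $a\subseteq O_{n+1}$ and finite $s\subseteq I_n$, the \emph{weight}
$w_n(a,s)$ is the largest of the following ordinals, or $0$ if there are none:
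\begin{itemize}
\item $\Phi^k_{n+1}(b)$, where $b\subseteq a$ is a nonempty set of traces of
level $k$;
\item $Q(b,s'|k)$, where $Q\in a$ is a promise of level $k+1$,
$b\subseteq a\cap O^k$ and $s'\subseteq s$.
\end{itemize}
The weight is monotone in $a$ and in $s$. If $a\subseteq O^k$ then it uses
only $\Phi^l_{n+1}$ for $l\leq k$, and it depends on $s$ only through $s|k$.

For $k=0$ we set
\[
\Phi^0_n(s|0)=F(\setof{j_{n,\omega}(\hgt(x))}{x\in s}),\qquad
T^0_n(x)=\{j_{n,n+1}(x|0)\}.
\]
Assume that the steps up to $k$ are done for all $n$. We set
\begin{equation}\label{Phi}
\Phi^{k+1}_n(s|(k+1))=w_n(T^k_n(s),s).
\end{equation}
For each good $x\in I_n$ there is a promise $Q^{k+1}_x\in Z_x$ of level $k+1$
such that
\begin{equation}\label{Promise}
Q^{k+1}_x(a,s|k)=w_n(a\cup T^k_n(s),s)
\end{equation}
for all finite $a\subseteq O^k\cap Z_x$ and all finite $s\subseteq I_n$. To
see this, note that $O^k\in Z_x$ and that $\pi_x$ fixes $I_n^k$ and its
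elements. The function
\[
\langle\bar a,s|k\rangle\mapsto w_n(\pi_x(\bar a)\cup T^k_n(s),s),\qquad
\bar a\in[\pi_x^{-1}(O^k)]^{<\omega},
\]
belongs to $K_n$. So it is in the domain of $\pi_x$, and its image is as
required. By the choice of $r_{k+1}$ we can pick $Q^{k+1}_x$, inside $K_n$, as
a function of $x|(k+1)$. If $x|(k+1)$ does not come from a good model we let
$Q^{k+1}_x$ be constantly $0$. We set
\[
T^{k+1}_n(x)=T^k_n(x)\cup\{j_{n,n+1}(x|(k+1)),\,Q^{k+1}_x\}.
\]
This ends the recursion. Set $T_n(x)=\bigcup_kT^k_n(x)$. The model $K_n$ is
closed under $\omega$-sequences in $V[g]$. So $T_n\in K_n$ and
$w_n\in K_{n+1}$.

\subsection{The first forcing notion}
For $y,y'\in I_n^k$ write $y\sqsubset y'$ if $y\subseteq y'$ and both
$|y|^{M_n}$ and $\hgt(y)$ are less than $\hgt(y')$. A \emph{chain} is a set of
good members of $I_n$ such that any two of them can be named $x,x'$ so that
$x|k\sqsubset x'|k$ for all $k$.

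We write $\forall^Ux$ for `for $U$-almost all $x$'. As $U$ is
$\lambda$-complete, there is $\eta<\omega_1$ such that for all $k,m<\omega$
\[
\forall^Ux_1\dotsm\forall^Ux_m\quad\Phi^k_0(\{x_1,\dotsc,x_m\}|k)<\eta .
\]
A chain $P\subseteq I_n$ is \emph{homogeneous} if $\Phi^k_n(s|k)<\eta$ for all
$k$ and all nonempty finite $s\subseteq P$.

Let $\C_0\in K_0$ consist of the chains $r\subseteq I_0$ of size less than
$\lambda$ such that, for all finite $s\subseteq r$ and all $k,m<\omega$,
\[
\forall^Ux_1\dotsm\forall^Ux_m\quad
\Phi^k_0((s\cup\{x_1,\dotsc,x_m\})|k)<\eta .
\]
The order is reverse inclusion, so $\C_0$ is $\lambda$-closed. If $r\in\C_0$
then $r\cup\{x\}\in\C_0$ for $U$-almost all $x$. Let $C_0$ be $\C_0$-generic
over $K_0$, and set $P_0=\bigcup C_0$. Then $P_0$ is a homogeneous chain which
meets every member of $U$. No further forcing over $V$ will be needed.

\subsection{Locating the other generic filters}
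In $K_0[C_0]$ we construct filters $C_n$ and sets $P_n$. Writing
$K'_n=K_n[C_0,\dotsc,C_n]$, we require:
\begin{enumerate}
\item[(a)] $K'_n$ is a generic extension of $M_n$ by a forcing notion of rank
less than $\kappa_{n+1}$,
\item[(b)] $\kappa_n$ and $\lambda_n$ are inaccessible in $K'_n$,
\item[(c)] $P_n\in K'_n$ is a homogeneous chain in $I_n$,
\item[(d)] $K'_{n+1}\subseteq K'_n$ and $j_{n,n+1}''P_n\subseteq P_{n+1}$.
\end{enumerate}
Assume that we have reached stage $n$. Set $K=K_{n+1}[C_0,\dotsc,C_n]$. By
\ref{Small}, $K\subseteq K'_n$, the two have the same $V_{\lambda_{n+1}}$, and
$K$ is an extension of $M_{n+1}$ by $\Q_{n+1}\times\B$, where $\B$ has rank
less than $\kappa_{n+1}$.

\begin{definition}
A set $r\subseteq O_{n+1}$ is \emph{legal} if
\begin{enumerate}
\item $w_n(a,s)<\eta$ for all finite $a\subseteq r$ and all finite
$s\subseteq P_n$,
\item distinct traces in $r$ of the same level are $\sqsubset$-comparable.
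\end{enumerate}
The forcing notion $\C_{n+1}$ is defined in $K$. It consists of the legal sets
of size less than $\lambda_{n+1}$, ordered by reverse inclusion.
\end{definition}

A set is legal if all its finite subsets are. So $\C_{n+1}$ is
$\lambda_{n+1}$-closed in $K$. Set $T=\bigcup_{x\in P_n}T_n(x)$. Then $T$ is
legal. Clause (1) follows from \eqref{Phi}, the homogeneity of $P_n$ and the
monotonicity of $w_n$. Clause (2) holds because $P_n$ is a chain.

For $x\in P_n$ set $\gamma_x=j_{n,n+1}(\hgt(x))$. This is an inaccessible
cardinal of $K'_n$ above $\kappa_{n+1}$. Let $\C^x$ consist of the legal sets
$r\subseteq Z_x$ with $|r|<\gamma_x$. Every subset of $Z_x$ in $K'_n$ belongs
to $K$. So $\C^x$ is the same in both models, it is contained in $\C_{n+1}$,
and it is $\gamma_x$-closed in $K'_n$.

Let $B_x$ consist of the promises in $T_n(x)$ and of all the objects in
$T_n(x')$, for $x'\in P_n$ of height less than that of $x$. For such an $x'$
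we have $Z_{x'}\subseteq Z_x$, and $x'|k\in x$ by \ref{GoodDef}(2). So
$B_x\in\C^x$.

\begin{lemma}\label{Safe}
If $x\in P_n$ and $B_x\subseteq r\in\C^x$, then $r\cup T$ is legal.
\end{lemma}
\begin{proof}
By monotonicity, for clause (1) it is enough to consider
$w_n(a\cup T^k_n(s),s)$, where $a\subseteq r\cap O^k$ and $s\subseteq P_n$ are
finite. We have $a\subseteq Z_x$ and $Q^{k+1}_x\in r$. So \eqref{Promise} and
the legality of $r$ give
\[
w_n(a\cup T^k_n(s),s)=Q^{k+1}_x(a,s|k)\leq w_n(a\cup\{Q^{k+1}_x\},s)<\eta .
\]
For clause (2) let $y\in r$ be a trace of level $k$, and let $x'\in P_n$. If
$\hgt(x')<\hgt(x)$ then $j_{n,n+1}(x'|k)\in r$, and there is nothing to prove.
Otherwise, note that $y\in Z_x\cap I^k_{n+1}\subseteq j_{n,n+1}(x)$. So
$y\subseteq j_{n,n+1}(x)$, and both $|y|$ and $\hgt(y)$ are less than
$\gamma_x$. Hence $y\sqsubset j_{n,n+1}(x'|k)$.
\end{proof}

For $x\in P_n$ let $\mathcal D_x$ be the family of the dense open sets
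$D\subseteq\C_{n+1}$ in $K$ such that
\begin{itemize}
\item $D\cap\C^x$ is dense in $\C^x$,
\item $D$ has a $\Q_{n+1}\times\B$-name in $j_{n,n+1}(z)$, for some $z\in M_n$
with $z\subseteq V_{\lambda_n+\omega\cdot2}$ and $|z|^{M_n}<\hgt(x)$.
\end{itemize}
There are fewer than $\kappa_{n+1}$ such sets $z$, and each $j_{n,n+1}(z)$ has
size less than $\gamma_x$. So $|\mathcal D_x|<\gamma_x$ in $K'_n$.

\begin{lemma}\label{Catch}
Every dense open $D\subseteq\C_{n+1}$ in $K$ belongs to $\mathcal D_x$ for
some $x\in P_n$.
\end{lemma}
\begin{proof}
The sets $D$ and $\C_{n+1}$ have names of rank less than
$\lambda_{n+1}+\omega\cdot2$. By \ref{Basic}(1) these names belong to
$j_{n+1}(z)$, where $z\in V$, $z\subseteq V_{\lambda+\omega\cdot2}$ and
$|z|<\lambda$. As $P_0$ meets every member of $U$, there is $x_0\in P_0$ with
$\hgt(x_0)>|z|$ and $x_0=x'\cap V_{\lambda+\omega}$, where $x'\supseteq z$ is
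as in \ref{Measure}. Set $x=j_n(x_0)$. Then $x\in P_n$ by (d), and $j_n(z)$
witnesses the second requirement on members of $\mathcal D_x$.

Let $Y$ be the set of interpretations of the $\Q_{n+1}\times\B$-names in
$j_{n+1}(x')$. Then $D,\C_{n+1}\in Y\prec H^K_{j_{n+1}(\chi)}$. We need two
facts about $Y$.

First, $Y$ is closed in $K$ under sequences of length less than $\gamma_x$.
This is because $j_{n+1}(x')$ has this closure in $M_{n+1}$, the forcing
$\Q_{n+1}$ is $\lambda_{n+1}$-closed, and $\B$ is a subset of $j_{n+1}(x')$ of
size less than $\gamma_x$.

Second, $Y\cap V^{K_{n+1}}_{\lambda_{n+1}+\omega}=Z_x$. Indeed, let $Y_1$ be
the set of interpretations of the $\Q_0\times\dotsb\times\Q_{n+1}$-names in
$j_{n+1}(x')$. The forcing which adds $C_0,\dotsc,C_n$ is contained in $Y_1$,
so $Y\cap K_{n+1}=Y_1$. By elementarity, a member of $Y_1$ of rank less than
$\lambda_{n+1}+\omega$ has a name in
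$j_{n+1}(x')\cap V_{\lambda_{n+1}+\omega}=j_{n,n+1}(x)$.

In particular $Y\cap\lambda_{n+1}=\gamma_x$. The two facts give
$Y\cap\C_{n+1}=\C^x$. By elementarity, $D\cap\C^x$ is dense in $\C^x$.
\end{proof}

\begin{lemma}\label{Filter}
In $K'_n$ there is a filter $C_{n+1}$ which is $\C_{n+1}$-generic over $K$ and
satisfies $T\subseteq\bigcup C_{n+1}$.
\end{lemma}
\begin{proof}
Work in $K'_n$. By recursion on the height of $x\in P_n$ we choose an
increasing sequence of sets $r_x$ with $B_x\subseteq r_x\in\C^x$. Let $r$ be
the union of $B_x$ and the earlier sets $r_{x'}$. It is a subset of $Z_x$ of
size less than $\gamma_x$. By \ref{Safe} each $r_{x'}\cup T$ is legal, and
$B_x\subseteq T$. So $r\in\C^x$. As $\C^x$ is $\gamma_x$-closed and
$|\mathcal D_x|<\gamma_x$, we can extend $r$ to some $r_x\in\C^x$ which lies
in every member of $\mathcal D_x$.

Let $C_{n+1}$ be the filter generated by the sets $r_x$. It is generic by
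\ref{Catch}. The chain $P_n$ has no last element, since it contains
$j_n''P_0$. So the sets $B_x$ cover $T$.
\end{proof}

Let $P_{n+1}$ be the set of good $x\in I_{n+1}$ such that, for every $k$, the
trace $x|k$ of level $k$ belongs to $\bigcup C_{n+1}$. By the definition of
legality it is a homogeneous chain. It contains $j_{n,n+1}''P_n$, by
\ref{Guess}(1) and \ref{Filter}. The cardinals $\kappa_{n+1}$ and
$\lambda_{n+1}$ are inaccessible in $K$, and hence in $K'_{n+1}=K[C_{n+1}]$.
So (a)--(d) continue to hold.

\begin{claim}\label{Homogeneous}
Set $X=\bigcup_{n<\omega}\setof{j_{n,\omega}(\hgt(x))}{x\in P_n}$. Then $X$ is
unbounded in $\Lambda$, and $F(s)<\eta$ for all nonempty finite
$s\subseteq X$. In $L[A,X]$ the cardinal $\mu$ is a singular strong limit and
$\Lambda=\mu^+$.
\end{claim}
\begin{proof}
By (d) the union is increasing. Its first term is already unbounded in
$\Lambda$. A finite subset of $X$ lies in one of the terms, so its color is a
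value of some $\Phi^0_n$ on $P_n$.

The model $K'_0$ has the same $\omega$-sequences of ordinals as $V$, and hence
as $M_n$. So $K'_n$ is closed under $\omega$-sequences in $K'_0$. It follows
that $\seq{P_m}{m\geq n}\in K'_n$, and so $L[A,X]\subseteq K'_n$ for all $n$.
By (b), in $L[A,X]$ each $\kappa_n$ is inaccessible and
$\cf\Lambda\geq\lambda_n$. Together with \ref{Successor} this completes the
proof.
\end{proof}

\section{Consistency theorems}\label{Consistency}

\begin{theorem}\label{Main}
Assume that $\kappa$ is extendible and $\lambda>\kappa$ is measurable. Then in
an inner model of a generic extension ZFC holds, and there is an increasing
sequence $\seq{\lambda_n}{n<\omega}$ of measurable cardinals, with limit
$\mu$, such that:
\begin{enumerate}
\item $\prod_n\lambda_n$ has true cofinality $\mu^+$ modulo the finite sets.
\item Let $a\subseteq\mu$ be a set of regular cardinals with $|a|<\mu$. Then
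$\mu^+\in\pcf(a)$ if and only if $a$ contains infinitely many of the
$\lambda_n$.
\item If $S$ is the set of successor cardinals below $\mu$, then
$\mu^+\in\spec(S)\setminus\pcf(S)$.
\end{enumerate}
In particular, in every representation of $\mu^+$ as in Shelah's theorem all
but finitely many of the cardinals are measurable.
\end{theorem}
\begin{proof}
Take $j$ from \ref{Exists} and let $N$ be the model of the long version. Each
$\lambda_n$ is measurable in $M_n$. By \ref{Basic}(2) and \ref{Successor} it
is measurable in $N$. Clause (1) is \ref{Scale}, and it gives one direction of
(2). Clause (3) is \ref{NotPcf} and \ref{Spec}.

Assume that $a$ contains only finitely many of the $\lambda_n$. As $|a|<\mu$,
the set $a\cap\lambda_{n+1}$ is bounded in $\lambda_{n+1}$ for all large $n$.
So a final segment of $a$ is contained in some $R_b$, or else $a$ is bounded
in $\mu$. Let $D$ be an ultrafilter on $a$. If $D$ contains a bounded subset
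of $\mu$ then $\cf(\prod a/D)<\mu$. Otherwise $\cf(\prod a/D)>\mu^+$, by
\ref{Directed}.
\end{proof}

\begin{theorem}\label{Destroy}
Assume that there is a Vop\v{e}nka cardinal. Then there are a countable
transitive model $W$ of ZFC and a singular strong limit cardinal $\mu$ of $W$
with the following property. For every
$F\colon[\mu^+]^{<\omega}\to\omega_1$ in $W$ there is a transitive model
$W'\supseteq W$ of ZFC, with the same ordinals and the same $\omega_1$, such
that
\begin{enumerate}
\item $\mu$ is a strong limit cardinal in $W'$, and $(\mu^+)^{W'}=(\mu^+)^W$,
\item in $W'$ there is $X\subseteq\mu^+$ of size $\mu^+$ for which
$F''[X]^{<\omega}$ is countable.
\end{enumerate}
Hence every algebra on $\mu^+$ in $W$ fails to be J\'onsson in such a $W'$.
\end{theorem}
\begin{proof}
We quote two results. Laver \cite{Laver} showed that a supercompact cardinal
$\lambda$ can be made indestructible under $\lambda$-directed closed forcing.
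His preparation has size $\lambda$, and it can be taken $\rho$-directed closed
for any given $\rho<\lambda$. Brooke-Taylor \cite{BrookeTaylor} showed that a
Vop\v{e}nka cardinal $\delta$ remains Vop\v{e}nka after a reverse Easton
iteration of length $\delta$, if the iterands have size less than $\delta$
and, for each $\rho<\delta$, are eventually $\rho$-directed closed.

Let $\delta$ be Vop\v{e}nka. Then $V_\delta$ has unboundedly many extendible
cardinals. Iterate Laver's preparation for unboundedly many of the
supercompact cardinals of $V_\delta$, starting each one above the previous
part of the iteration. The new $V_\delta$ has an extendible cardinal $\kappa$
and an indestructibly supercompact cardinal $\lambda>\kappa$. So there is a
countable transitive model of ZFC with such $\kappa$ and $\lambda$. We take it
as our $V$.

Let $W$ be the model $N$ of the short version. Given $F$, let $W'=L[A,X]$ be
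as in \ref{Homogeneous}. For the last statement let an algebra on $\mu^+$ be
given. Let $F(s)$ be the supremum of the countable ordinals in the subalgebra
generated by $s$. Then the subalgebra generated by $X$ has size $\mu^+$, and
it does not contain all the countable ordinals.
\end{proof}

\section{Concluding remarks}\label{Remarks}

\subsection{Regarding the Power Function}
A gap of $2$ is enough for \ref{Main}. If GCH holds in $V$ then it holds below
$\mu$ in $N$. We can then collapse $2^\mu$ to $\mu^{++}$ by
$\mu^{++}$-closed forcing. This adds no sequences of length $\mu^+$, so the
bounds found in Section \ref{Products} remain available, and so does the
unbounded family of \ref{Spec}. With $2^\mu=\mu^+$ the theorem is impossible.

\subsection{Regarding the Hypotheses}
By the results of Shelah quoted in the introduction, if $\mu^+\notin\pcf(S)$
then $\mu$ has countable cofinality and is a limit of weakly inaccessible
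cardinals. So \ref{Main} cannot be brought down to a small cardinal. We do not
know its consistency strength. The set $S$ in \ref{Main}(3) has size $\mu$,
and our proof does not separate $\spec(A)$ from $\pcf(A)$ for a set $A$ with
$|A|<\min A$.

\subsection{Regarding J\'onsson Cardinals}
Theorem \ref{Main} shows that the representation and lifting theorems cannot,
by themselves, put a J\'onsson algebra on every successor of a singular
cardinal. Theorem \ref{Destroy} shows that no construction in ZFC can always
give an algebra which stays J\'onsson whenever $\mu$ and $\mu^+$ are
preserved.

To make $\mu^+$ J\'onsson one would have to iterate the construction of
Section \ref{Forcing} until it catches its own colorings. We were not able to
pass the first limit stage. A dense set there concerns infinitely many of the
forcing notions at once. The promises needed for the later ones depend on the
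generic filters of the earlier ones, which in turn have to meet that dense
set.

\end{document}
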